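\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{{\bf Clique minors in graphs with few colorings \\ and in highly connected graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  \setlength{\parskip}{1.5ex}

  The {\em Hadwiger number} of a graph is the largest order of a clique minor in it.
  We prove that a graph with exactly $d \geq 1$ distinct $k$-colorings has Hadwiger number at least $(1-o(1))k$
  as soon as it has $k^{o(1)}(k+\log d)$ vertices. So {\sc Hadwiger}'s Conjecture, which fails by a constant factor in general,
  holds asymptotically for these graphs.
  By the same method, every $k$-connected graph on at least $k^{1+o(1)}$ vertices has Hadwiger number at least $(1-o(1))k$.
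  Here both the factor $1$ and the exponent $1$ are best possible.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. By a {\em $k$-coloring} of a graph $G$ we mean a partition of $V(G)$ into at most $k$ sets of pairwise nonadjacent vertices,
and $\chi(G)$ is the least $k$ for which there is one. A {\em clique minor of order $t$} consists of $t$ pairwise disjoint, pairwise adjacent, nonempty connected vertex sets,
and $h(G)$ denotes the largest order of a clique minor of $G$. We show that $h(G) \geq (1-o(1))k$ if $G$ is not very small and
has few (but some) $k$-colorings or is $k$-connected.

{\sc Hadwiger} \cite{Hadwiger1943} conjectured that $h(G) \geq \chi(G)$ for all $G$. This has recently been disproved \cite{OpenAI2026a}.
{\sc Ryan} showed that $\chi/h$ can be arbitrarily close to $3/2$, whereas {\sc Norin} and {\sc Steiner} proved that this ratio is bounded;
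see {\sc Postle} and {\sc Wood} \cite{PostleWood2026} for an account and for explicit constants.
Long before that, {\sc Kriesell} \cite{Kriesell2015,Kriesell2017} had suggested that the conjecture should be more accessible for graphs with a limited number of $k$-colorings.
He proved $h(G) \geq k$ for $k$-chromatic graphs with only one $k$-coloring and $k \leq 10$ \cite{Kriesell2020}, and for the edge-maximal $k$-chromatic graphs with at least two
$k$-colorings \cite{Kriesell2015}. For large $k$, any two classes of a unique $k$-coloring still form a connected set, and pairing up the classes yields $h(G) \geq k/2$.
This property alone cannot yield more than $(2/3+o(1))k$, by examples on $2k$ vertices due to {\sc Bonamy}, {\sc Heinrich}, {\sc Legrand-Duchesne}, and {\sc Narboni} \cite{Bonamy2021}.

Our first result confirms {\sc Kriesell}'s suggestion asymptotically, for all graphs whose color classes are not very small on average. The number of colorings may be almost exponential. Set
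\[ \Lambda(k):=\exp((\log\log k)^2)=k^{o(1)}. \]

\begin{theorem}
  \label{TColorings}
  For every $\eps>0$ there is a $k_0$ such that the following holds for $k \geq k_0$.
  If $G$ has exactly $d \geq 1$ distinct $k$-colorings and at least $\Lambda(k)(k+\log_2 d)$ vertices, then $h(G) > (1-\eps)k$.
\end{theorem}

Thus a $k$-colorable graph on $n \geq 2k\Lambda(k)$ vertices with $h(G) \leq (1-\eps)k$ has more than $2^{n/(2\Lambda(k))}$ distinct $k$-colorings. No graph has more than $k^n$.

A uniquely $k$-colorable graph on at least $k$ vertices is $(k-1)$-connected, which leads to the question of how large a clique minor is forced by connectivity alone.
In general it is only of order $k/\sqrt{\log k}$. For large graphs much more is true.
{\sc B\"ohme}, {\sc Kawarabayashi}, {\sc Maharry}, and {\sc Mohar} \cite{Boehme2009} proved that every $\lceil \frac{31}{2}(t+1) \rceil$-connected graph on at least $N(t)$ vertices has a clique minor of order $t$,
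where $N(t)$ comes from the graph minor structure theorem. {\sc Norin} and {\sc Thomas} announced that connectivity $t+1$ suffices for sufficiently large graphs \cite{Thomas2009}.
{\sc Norin} and {\sc Postle} \cite{NorinPostle2020} showed that $O(t(\log t)^{7/4})$ vertices are enough if the connectivity is $\Omega(t(\log t)^\beta)$ with $\beta>1/4$.
They asked for which $\beta>0$ a bound $t(\log t)^{O(1)}$, or at least $t^{1+o(1)}$, holds.
Our second result gives the bound $t^{1+o(1)}$ already for connectivity $(1+o(1))t$.

\begin{theorem}
  \label{TConnected}
  For every $\eps>0$ there is a $k_0$ such that, for $k \geq k_0$, every $k$-connected graph $G$ on at least $k\Lambda(k)$ vertices satisfies $h(G) > (1-\eps)k$.
\end{theorem}

The factor $1$ cannot be improved, since $h(K_{k,n}) \leq k+1$ for all $n$. Nor can $\Lambda(k)$ be replaced by $o(\log k)$, since there are $k$-connected graphs with
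$\Omega(k \log k)$ vertices and $h(G)<k/2$ \cite{NorinPostle2020}.

Both theorems follow from one structural statement, Theorem \ref{TStrip}, whose proof does not use the graph minor structure theorem.
After collecting tools in Section \ref{STools}, we find many disjoint, small, well connected subgraphs, called cells, in Section \ref{SCells}.
In Section \ref{SRouting} we show that a cell can make $\Omega(k)$ of the paths running through it pairwise adjacent.
This leads to separators of order $O(k)$ in Section \ref{SSeparators}. In Section \ref{SStrips} we line these up and construct a clique minor that uses almost all of their capacity.
Theorems \ref{TColorings} and \ref{TConnected} are derived in Section \ref{SConsequences}, and Section \ref{SOpen} lists what remains open.

\section{Tools}
\label{STools}

For $U \subseteq V(G)$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and $N[U]:=U \cup N(U)$.
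Let $G_U$ be the graph on $N[U]$ formed by the edges with an end in $U$.
A {\em separation} of a graph is a pair $(B_1,B_2)$ of sets covering its vertex set, with no edge between $B_1-B_2$ and $B_2-B_1$. Its {\em order} is $|B_1 \cap B_2|$, and it
{\em splits} $U$ into the {\em parts} $U_1:=U-B_2$ and $U_2:=U-B_1$. For a separation of $G$ or of $G_U$ of order $s$ we have
\begin{equation}
  \label{ESplit}
  |N(U_i)| \leq |N(U)-B_{3-i}|+s, \quad \mbox{hence} \quad |N(U_1)|+|N(U_2)| \leq |N(U)|+2s.
\end{equation}

Let $r \geq 1$ be real. A set $U$ is {\em $r$-inseparable} if $|U| \geq r+1$ and no separation of order less than $r$ splits it into two nonempty parts.
Its vertices then have degree at least $r$, and any two subsets of size $w \leq r$ are joined by $w$ disjoint paths.
A nonempty set $U$ is an {\em $(r,D)$-pocket} if $|U| \geq D|N(U)|$ and $|N(U')| \geq r$ for every nonempty $U' \subseteq U$. In particular, $|U| \geq Dr$.
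By removing $\lceil r \rceil$ vertices one sees that, for $D \geq 4$,
\begin{equation}
  \label{EPocket}
  \parbox{0.85\textwidth}{every $r$-inseparable set $U$ with $|U| \geq D(r+|N(U)|)$ contains an $(r,D/4)$-pocket.}
\end{equation}
A clique minor is {\em rooted at $Q$} if it has order $|Q|$ and each of its members contains a vertex of $Q$. We use the following known results.

\begin{itemize}
\item[(T1)] A graph with $n \geq 1$ vertices and at least $3.2\,t\sqrt{\log t}\cdot n$ edges has a clique minor of order $t \geq 2$ ({\sc Kostochka}, see \cite{NorinPostle2020}).
\item[(T2)] A graph of average degree at least $4q$ has a $q$-connected subgraph \cite{Mader1972}. Every $22q$-connected graph is $q$-linked \cite{BollobasThomason1996}.
Consequently, in a $100q$-connected graph every partition of a set of at most $q$ vertices can be {\em realized}, that is, its classes extend to disjoint connected sets.
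\item[(T3)] A graph on $n$ vertices with $h(G)<t$ has a separation of order at most $t^{3/2}\sqrt{n}$ that splits $V(G)$ into parts of size at most $2n/3$ \cite{AlonSeymourThomas1990}.
\item[(T4)] A bipartite graph with classes of sizes $a,b$ and $h(G)<t$, $t \geq 3$, has at most $6400\,t\sqrt{ab\log t}+(t-2)(a+b)$ edges \cite{NorinPostle2020}.
\item[(T5)] Let $Q \subseteq V(G)$, and let a clique minor of order $3|Q|$ be given. Suppose that no separation $(B_1,B_2)$ of order less than $|Q|$ has $Q \subseteq B_1$ and a member of this minor inside $B_2-B_1$.
Then $G$ has a clique minor rooted at $Q$ (\cite{RobertsonSeymour1995}, see also \cite{Dujmovic2023}).
\item[(T6)] Let $N_1,\dots,N_M \subseteq V(G)$, $M \geq 2$, be such that any two of them are joined by $w$ disjoint paths. Add new vertices $\tau_a$ with neighborhoods $N_a$.

(a) $G$ has a family of disjoint connected sets such that, for each nonempty $I \subsetneq \{1,\dots,M\}$, at least $w$ of them meet both $\bigcup_{a \in I} N_a$ and $\bigcup_{a \notin I} N_a$.
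This results from deleting or contracting every edge of $G$ according to the reduction theorem of {\sc Hind} and {\sc Oellermann} \cite{HindOellermann1996,ChekuriKorula2009}.

(b) The extended graph has $\Omega(w/\log M)$ trees that contain all $\tau_a$ and are otherwise disjoint \cite{CheriyanSalavatipour2007}.
\end{itemize}

Most lemmas are proved under the following assumption.
\begin{equation}
  \tag{$*$}
  \parbox{0.85\textwidth}{$0<\eps \leq \frac12$ is fixed, $k$ is sufficiently large in terms of $\eps$ and all other constants in the statement, and $h(G) \leq (1-\eps)k$.}
\end{equation}
We then write
\[ \kappa:=\eps k/8, \qquad \delta:=\eps/512, \qquad \beta:=\lceil 2200/\eps \rceil, \]
so that $\delta k=\kappa/64$.

\begin{lemma}
  \label{LBipartite}
  Assume $(*)$. If $X_1,\dots,X_a,Y_1,\dots,Y_b$ are disjoint connected sets and each $Y_j$ is adjacent to at least $(1-\eps/2)k$ of the $X_i$, then $b \leq a\log^2 k$.
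\end{lemma}

{\bf Proof.}
Contract the sets. By (T4), $\eps kb/2 \leq 6400\,k\sqrt{ab\log k}+ka$, which is false for $b>a\log^2k$.
\eop

\section{Cells}
\label{SCells}

We first show that every pocket contains a well connected one and, under $(*)$, a small one.
Lemma \ref{LSplit} is a variant of the well-linked decompositions used in \cite{ChekuriChuzhoy2016}.
The proof of Lemma \ref{LSmall} starts by passing to an expander in the manner of \cite{KomlosSzemeredi1996}.

\begin{lemma}
  \label{LSplit}
  Let $c \geq r \geq 1$ and $D \geq 4c/r$. Every $(r,D)$-pocket in a graph $G$ contains an $(r,Dr/(2c))$-pocket $U$ such that every separation $(B_1,B_2)$ of $G_U$ of order $s \leq c/32$ satisfies
  \[ \min\{|N(U)-B_1|,|N(U)-B_2|\}<\max\{32s,r/2\}. \]
  Moreover, $U$ is $r/64$-inseparable in $G_U$.
\end{lemma}

{\bf Proof.}
Let $\varphi(x):=x^2$ for $0 \leq x \leq c$ and $\varphi(x):=2cx-c^2$ for $x \geq c$. Then $\varphi'(x)=2\min\{x,c\}$, and $rx \leq \varphi(x) \leq 2cx$ for $x \geq r$.
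Set $\lambda:=D/(2c)$, and let $U$ be a minimal nonempty subset of the pocket with $|U| \geq \lambda\varphi(|N(U)|)$. It is an $(r,\lambda r)$-pocket.

Suppose that a separation violates the statement. Let $b_i:=|N(U)-B_{3-i}|$, where $b_1 \leq b_2$, and $m_i:=\min\{b_i,c\}$. Then $s \leq m_1/32$ and $m_1 \geq r/2$. We have
\[ \varphi(b_1+b_2)-\varphi(b_1)-\varphi(b_2)=\int_0^{b_1}(\varphi'(b_2+x)-\varphi'(x))\,dx \geq m_1m_2/2, \]
as the integrand is nonnegative, and at least $m_2$ for $x \leq m_1/2$. Also $\varphi(b_i+s)-\varphi(b_i) \leq 4sm_2 \leq m_1m_2/8$.
Since $b_1,b_2>0$, both parts $U_i$ are proper subsets of $U$, so $|U_i|<\lambda\varphi(b_i+s)$ by (\ref{ESplit}) and minimality. Hence
$|U|<\lambda\varphi(b_1+b_2)-\lambda m_1m_2/4+s \leq \lambda\varphi(|N(U)|)$, contradiction.

If a separation of order $s<r/64$ split $U$ into nonempty parts, then $b_1,b_2 \geq r-s \geq r/2 \geq 32s$ by (\ref{ESplit}), which we have just excluded.
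\eop

\begin{lemma}
  \label{LSmall}
  Assume $(*)$, and let $\log^3k \leq D \leq k^{0.001}$. Every $(k,2D)$-pocket contains a $(k,D)$-pocket $U$ with $|N[U]| \leq D^{23}k$.
\end{lemma}

{\bf Proof.}
Let $\psi(x):=(1+1/\log_2(2x))/(2D)$, and let $U$ be a minimal nonempty subset of the pocket with $|N(U)| \leq |U|\psi(|U|)$. It is a $(k,D)$-pocket.
Set $n:=|U|$ and $H:=G_U$, and suppose, to the contrary, that $n \geq D^{22}k$.

Let a separation of $H$ of order $s$ split $U$ into parts of sizes $1 \leq x_1 \leq x_2$. Minimality and (\ref{ESplit}) give
$x_1\psi(x_1)+x_2\psi(x_2)<(x_1+x_2)\psi(n)+3s$. So $3s>x_1(\psi(n/2)-\psi(n))$, that is, $s \geq x_1/(6D\log_2^2(2n))$.
If $n>k^4$, then the separation from (T3) has $x_1 \geq n/4$ and $s \leq k^{3/2}\sqrt{2n}$, which contradicts this bound. Hence $n \leq k^4$, and always
\begin{equation}
  \label{EExpand}
  s \geq x_1/D^2.
\end{equation}

{\bf Claim.} If $|X| \leq n/(4D^4)$, then $H-X$ has a connected set $Y$ of radius at most $D^5$ with $|U-Y| \leq 2n/D^2$.

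Grow a ball around a vertex of $H-X$ until the next layer is at most $1/(8D^4)$ times as large as the ball. Remove the ball and this layer, and repeat in the remaining graph.
The balls are pairwise nonadjacent and have radius at most $16D^4\log(2n) \leq D^5$. Together, $X$ and the layers have at most $n/(2D^4)$ vertices.
By (\ref{EExpand}), the balls cannot be divided into two groups each containing $n/D^2$ vertices of $U$. So one ball contains at least $n/D^2$ of them, and all others together contain fewer.
This proves the claim.

Note that any $j \geq 1$ vertices of such a $Y$ lie in a connected subset of size at most $2jD^5$.
Let $m:=\lceil k\log k \rceil$, $\sigma:=\lfloor n/D^{10} \rfloor$, and $\ell:=\lceil m\sigma D/n \rceil \leq 2m\sigma D/n$.
We choose $2m$ disjoint connected sets one by one, each inside the set $Y$ that the claim provides for the union $X$ of the earlier ones.

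Each of the first $m$ sets gets a {\em shadow}, which is a set of $\sigma$ vertices of $U$ having a neighbor in it. No vertex will be in more than $\ell$ shadows.
While a shadow is being built, let $F$ consist of $N(U)$, $U-Y$, the present partial shadow, and the at most $n/D$ vertices that are in $\ell$ shadows already.
Then $|F| \leq 3n/D$. By Lemma \ref{LBipartite}, some vertex of $U-F \subseteq Y$ has at least $\eps k/2$ neighbors outside $F$. We select it and add these neighbors to the shadow, stopping at size $\sigma$.
At most $3\sigma/(\eps k)$ vertices are selected, and we connect them within $Y$. The first $m$ sets thus have at most $6m\sigma D^5/(\eps k) \leq n/(8D^4)$ vertices in total.

When one of the last $m$ sets is chosen, the shadows have at most $2\ell n/D^2 \leq m\sigma/8$ elements outside $Y$, counted with multiplicity.
So at least $3m/4$ shadows have $\sigma/2$ or more elements in $Y$. By random choice, some $\lceil D^{11} \rceil$ vertices of $U \cap Y$ meet at least $m/2$ shadows, and we connect them within $Y$.
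These sets have at most $4mD^{16} \leq n/(8D^4)$ vertices in total, so the claim applies throughout.

Contracting all sets gives a minor with $2m$ vertices and at least $m^2/2$ edges, contradicting (T1) and $(*)$.
\eop

In order to find disjoint pieces we have to avoid a given small set $Z$. The next lemma limits what is lost by this. Let $\nu(U,Z)$ be the largest size of a matching between $U$ and $Z$.

\begin{lemma}
  \label{LHubs}
  Assume $(*)$. Let $U_0$ be a $(k,1)$-pocket and $\log^3k \leq \sigma \leq k^{0.1}$. Every $Z \subseteq V(G)$ has a superset $Z^+$ with $|Z^+| \leq \sigma^{11}|Z|$ such that, for every nonempty $U \subseteq U_0-Z^+$ with $|N[U]| \leq \sigma k$,
  \begin{itemize}
    \item[(a)] $|N(U)-Z| \geq \kappa$, and
    \item[(b)] if $U$ is $\kappa/4$-inseparable in $G_U-Z^+$, then $\nu(U,Z) \leq 2k$.
  \end{itemize}
\end{lemma}

{\bf Proof.}
A {\em comb} consists of $\lceil k/\sigma^9 \rceil$ connected sets in $G-Z$, its {\em teeth}, and at least $(1-\eps/2)k$ paths having exactly one vertex in $Z$ each.
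We require that all of them are disjoint, that every tooth is adjacent to every path, and that at most $\sigma k$ vertices are used.
Take a maximal family of combs that are disjoint outside $Z$. Uniting the paths through each $z \in Z$, we see from Lemma \ref{LBipartite} that the family has at most $|Z|\log^2k$ teeth.
By the same lemma, at most $|Z|\log^2k$ vertices outside $Z$ have $(1-\eps/2)k$ or more neighbors in $Z$.
Let $Z^+$ consist of these vertices, of $Z$, and of the vertices of the family. Then $|Z^+| \leq \sigma^{11}|Z|$, and every comb meets $Z^+-Z$.

Let $U$ be as in the statement. Suppose that $J$ is $\kappa/4$-inseparable in a subgraph $F$ of $G_U-Z^+$.
Let $J'$ consist of $J$ and all vertices of $F$ with at least $k/\sigma^2$ neighbors in $J$. Let $T$ be the set of vertices in $N[U]$ with at least $k/\sigma^2$ neighbors in $J'$.

{\bf Claim.} There are fewer than $(1-\eps/4)k$ disjoint $T$--$Z$ paths in $G_U-(Z^+-Z)$.

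We construct teeth in $F$ one by one. Suppose that the union $X$ of the earlier ones has at most $k/(2\sigma^2)$ vertices.
Every vertex of $T$ is adjacent to at least a $1/(2\sigma^3)$ fraction of $J'-X$. So we greedily find at most $\sigma^4$ vertices in $J'-X$ among which every vertex of $T$ has a neighbor.
Each of them is in $J-X$ or adjacent to a vertex of $J-X$. Two nonadjacent vertices of $J-X$ are joined by at least $\kappa/8$ internally disjoint paths in $F-X$, one of which has at most $\sigma^2$ inner vertices.
Hence the chosen vertices lie in a connected set of size at most $2\sigma^6$ avoiding $X$, and this is the next tooth.
All $\lceil k/\sigma^9 \rceil$ teeth together have at most $4k/\sigma^3 \leq k/(2\sigma^2)$ vertices, so the construction goes through.
If the claim were false, the paths missing the teeth would complete a comb avoiding $Z^+-Z$. This proves the claim.

Suppose that (a) fails. Then $G[U]$ has minimum degree at least $\eps k/2-\kappa=3\kappa$. By (T2) it has a $\lfloor 3\kappa/4 \rfloor$-connected subgraph $F$; let $J:=V(F)$.
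At most $k^2/\sigma \leq \kappa|J|$ pairs consist of a vertex of $J$ and a neighbor of it outside $T$, so $|T| \geq k-\kappa$.
Since nonempty subsets of $U$ have at least $k$ neighbors, {\sc Menger}'s Theorem gives at least $k-\kappa$ disjoint $T$--$N(U)$ paths in $G_U$.
At least $k-2\kappa$ of them end in $Z$, contradicting the claim.

For (b), take $F:=G_U-Z^+$ and $J:=U$. Every vertex of $U$ has degree at least $\kappa/4$ in $F$, and at most $k^2/\sigma$ edges join $U$ to $V(F)-J'$. So $|U-T| \leq k$.
A matching of size at least $2k$ between $U$ and $Z$ would contain $k$ disjoint $T$--$Z$ paths, contradicting the claim.
\eop

An {\em $(r,D)$-cell} in $G$ is a pair $(H,U)$, where $H$ is a subgraph on at most $r^{1.1}$ vertices, and $U$ is an $r$-inseparable set in $H$ that contains an end of every edge of $H$ and satisfies $|U| \geq D(r+|V(H)-U|)$.
Cells are {\em disjoint} if their graphs are. A set $P \subseteq V(H)$ is a {\em port set} if $P \cap U$ can be matched into $V(G)-V(H)$.
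For example, disjoint paths coming from outside enter $H$ for the first time in a port set.
The cell is {\em $K$-permeable} if, for every integer $s$ with $k \leq s \leq Kk$, any two port sets of size at least $\beta s$ are joined by $s$ disjoint paths in $H$.
It will be important that $\beta$ does not depend on $K$.

\begin{lemma}
  \label{LCells}
  Assume $(*)$. Let $K \geq 1$ be a constant, let $\log^3k \leq D \leq k^{0.0001}$, and let $U_0$ be a $(k,D^{1100})$-pocket.
  Then there are $\lfloor D \rfloor$ disjoint $K$-permeable $(\delta k,D)$-cells $(H,U)$ with $U \subseteq U_0$ and $|U| \geq Dk$.
\end{lemma}

{\bf Proof.}
Let $\sigma:=D^{46}$. We find cells on at most $\sigma k$ vertices one by one. Let $Z$ be the vertex set of the earlier ones.
Apply Lemma \ref{LHubs} to $Z$, and then to $Z^+$, obtaining $Z^{++}$ with $|Z^{++}| \leq D^{1059}k$.
Then $U_0-Z^{++}$ is a $(k,2D^2)$-pocket. By Lemma \ref{LSmall} it contains a $(k,D^2)$-pocket $Y$ with $|N[Y]| \leq \sigma k$.

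For nonempty $U \subseteq Y$ put $x(U):=|N(U)-Z^+|$. By Lemma \ref{LHubs}(a) for $Z^+$ we have $x(U) \geq \kappa$. We show by induction on $|U|$ that
\begin{equation}
  \label{EMatching}
  \nu(U,Z) \leq (8k/\kappa)(x(U)-3\kappa/4).
\end{equation}
The right hand side is at least $2k$. So by Lemma \ref{LHubs}(b) for $Z$ we may assume that a separation of $G_U-Z^+$ of order $s<\kappa/4$ splits $U$ into nonempty parts $U_1,U_2$.
Now $\nu(U,Z) \leq \nu(U_1,Z)+\nu(U_2,Z)+s$ and $x(U_1)+x(U_2) \leq x(U)+\kappa/2$, and (\ref{EMatching}) follows as $s \leq 2k$.

In $G-Z$, the set $Y$ is a $(\kappa,D^2)$-pocket. Apply Lemma \ref{LSplit} there with $c:=32Kk$, obtaining $U$, and let $H:=(G-Z)_U$.
Then $|U| \geq D(k+|V(H)-U|)$, and $(H,U)$ is a $(\delta k,D)$-cell.
Let $k \leq s \leq Kk$, and let $(B_1,B_2)$ be a separation of $H$ of order less than $s$. We may assume that $B_1-B_2$ has fewer than $32s$ vertices outside $U$.
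Then $U-B_2$ has at most $33s$ neighbors outside $Z$. By (\ref{EMatching}), a port set has at most $33s+(64/\eps) \cdot 33s<\beta s$ vertices in $B_1$.
So the cell is $K$-permeable by {\sc Menger}'s Theorem.
\eop

\section{Routing through cells}
\label{SRouting}

A family of disjoint paths may occupy a cell entirely. We show that giving up a small random portion of the paths makes the cell usable again.
Related statements on connectivity under sampling occur in \cite{CensorHillel2017,OpenAI2026b}, and assembling a clique minor from many smaller ones goes back to \cite{NorinPostleSong2023}.

Let $f(r,D)$ be the least value of $h(G)$ over all graphs $G$ with an $(r,D)$-pocket. It is nondecreasing in $r$ and $D$, and complete bipartite graphs show that $f(r,D) \leq \lceil r \rceil+1$.

\begin{lemma}
  \label{LSample}
  Fix $0<\eta \leq \frac12$. Let $r$ be large, $r':=\eta^3r/4$, and $D \geq 8/\eta$. Let $(H,U)$ be an $(r,D)$-cell, with $V(H)$ partitioned into groups of size at most $r^{0.2}$.
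  Choose each group independently with probability $\eta$, and let $R$ be the union of the chosen groups. With probability at least $1-1/r$, the following holds for all $Q \subseteq U$.
  \begin{itemize}
    \item[(a)] If $|Q| \leq f(r',\eta D/8)/3$, then $H[R \cup Q]$ has a clique minor rooted at $Q$.
    \item[(b)] If $|Q| \leq r'/500$, then every partition of $Q$ can be realized in $H[R \cup Q]$.
  \end{itemize}
\end{lemma}

{\bf Proof.}
Consider $j \geq r$ disjoint sets of at most three vertices each. The number of those contained in $R$ has mean at least $\eta^3j$, and mean $\eta j$ if they are singletons.
By the bounded differences inequality, it is more than $\eta^3j/2$ below its mean with probability at most $\exp(-\eta^6j/(6r^{0.2})) \leq \exp(-r^{0.7})$.
We apply this to at most $\exp(r^{0.2})$ families and assume that none of these deviations occurs.

First, $|U \cap R| \geq \eta|U|/2$, and every vertex of $U$ has at least $\eta r/2$ neighbors in $R$.
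Second, for $S \subseteq V(H)$ with $|S| \leq r^{0.11}$, call a vertex of $U$ {\em red} if it has a neighbor in $S$, and {\em blue} otherwise.
For each such $S$ and all nonadjacent $u,v$ with $u$ red and $v$ blue, fix in advance $\lceil r \rceil$ internally disjoint $u$--$v$ paths.
As $U$ meets all edges, each has a subpath on at most three vertices from a red to a blue vertex; fix one. At least $\eta^3r/2$ of these subpaths lie in $R \cup \{u,v\}$.

{\bf Claim.} If $u,v \in U$ and $X \subseteq V(H)-\{u,v\}$ with $|X|<r'$, then $u$ and $v$ are in the same component of $H':=H[R \cup \{u,v\}]-X$.

Suppose that the component $C$ containing $u$ misses $v$. Every vertex of $U$ has at least $\eta r/4$ neighbors in $H'$.
So we greedily find $S' \subseteq V(H')$ with $|S'| \leq r^{0.11}$ in which every vertex of $U$ has a neighbor.
For $S:=S' \cap V(C)$, a vertex of $U \cap V(H')$ is red if and only if it is in $C$. Hence no path of $H'$ joins a red to a blue vertex, and $X$ meets all the subpaths in $R \cup \{u,v\}$ found above.
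This gives $|X| \geq 2r'$, and the claim is proved.

Let $q:=|Q| \geq 1$; in both (a) and (b) we have $q \leq r'$. Consider a separation $(B_1,B_2)$ of $H[R \cup Q]$ of order less than $q$ with $Q \subseteq B_1$.
By the claim, $B_2-B_1$ contains no vertex of $U$, and so it contains no edge.

(a) By the claim, $U \cap R$ is $r'$-inseparable in $H[R]$. By (\ref{EPocket}), $H[R]$ has an $(r',\eta D/8)$-pocket and thus a clique minor of order $3q$.
If one member were inside $B_2-B_1$ for a separation as above, then so would be all members missing $B_1 \cap B_2$, and $B_2-B_1$ would contain an edge. So (T5) applies.

(b) At least half of $R$ is in $U$, so $H[R]$ has average degree at least $\eta r/4$, and a $100q$-connected subgraph $J$.
No separation as above has $V(J) \subseteq B_2$. Hence there are $q$ disjoint $Q$--$V(J)$ paths, and we apply (T2) to their ends in $J$.
\eop

We shall apply this to several disjoint $(r,D)$-cells and a family of disjoint vertex sets as follows. Discard the sets with more than $r^{0.2}$ vertices in the cells.
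Take the traces of the other sets as groups, and all further vertices as singleton groups. Choose each set and each singleton with probability $\eta$, and discard the chosen sets, too.
We call this {\em thinning}. The surviving sets avoid $R$ in every cell.

\begin{lemma}
  \label{LJoin}
  Let $r$ be large, $D \geq 16$, and $q:=\lfloor f(r/32,D/16)/6 \rfloor$. Let $p \geq r^{0.95}$ and $M$ be integers with $\lceil p/q \rceil^2 \leq M \leq r^{0.01}$.
  If $G$ has disjoint $(r,D)$-cells $(H_a,U_a)$, $a \in \{1,\dots,M\}$, and $4p$ disjoint connected sets each meeting every $U_a$, then $h(G) \geq p$.
\end{lemma}

{\bf Proof.}
Thin the sets with $\eta=\frac12$. At most $r^{0.91}$ of them are too large. So with positive probability $p$ sets survive and the conclusion of Lemma \ref{LSample} holds in all cells.
Divide these $p$ sets into $\lceil p/q \rceil$ batches of size at most $q$, and assign a cell of its own to each pair of (possibly equal) batches.
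In this cell, pick a vertex of $U_a$ from each set of the two batches, take a clique minor rooted at these vertices, and add its members to the respective sets.
\eop

\begin{lemma}
  \label{LLinear}
  There is a $c>0$ such that $f(r,\exp((\log\log r)^{4/3})) \geq cr$ for all large $r$.
\end{lemma}

{\bf Proof.}
Let $C \geq 2^{15}$ be a sufficiently large absolute constant.

{\bf Claim.} Let $r$ be large, $2 \leq \ell \leq 2\log r$, and $\log^4r \leq D \leq r^{0.0001}$. If $f(r/C,D/16) \geq r/(C\ell)$, then $f(r,D^C) \geq r/(C\log\ell)$.

Let $G$ have an $(r,D^C)$-pocket. We may assume $h(G) \leq r/2$, so $(*)$ holds with $k=r$, $\eps=\frac12$, and $\delta=2^{-10}$.
By Lemma \ref{LSplit}, $G$ has an $r/64$-inseparable $(r,D^C/2)$-pocket $U_0$. Lemma \ref{LCells} gives $M:=\lceil 8C\ell \rceil^2$ disjoint $(\delta r,D)$-cells $(H_a,U_a)$ with $U_a \subseteq U_0$.
Choose $N_a \subseteq U_a$ of size $w:=\lfloor \delta r/16000 \rfloor$. Any two of these sets are joined by $w$ disjoint paths, so (T6)(b) provides $\Omega(r/\log M)$ trees.
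Thin their vertex sets in $G$ with $\eta=\frac12$, in such a way that a third of them survive and the conclusion of Lemma \ref{LSample} holds in all cells.
The neighborhoods of $\tau_a$ in the surviving trees partition a subset of $N_a$. We realize this partition in $H_a$ by Lemma \ref{LSample}(b), and thereby replace $\tau_a$.
This yields $4p$ disjoint connected sets in $G$ meeting every $U_a$, where $p \leq r$ and $p=\Omega(r/\log M)$ with an implied constant independent of $C$.
Lemma \ref{LJoin} applies, with $q \geq r/(7C\ell)$. So $h(G) \geq p \geq r/(C\log\ell)$ by the choice of $C$. This proves the claim.

Now let $r$ be large. Put $\ell_0:=\log r$, $\ell_{j+1}:=C\log\ell_j$, $D_0:=\log^4r$, and $D_{j+1}:=(16D_j)^C$.
As long as $\ell_j$ exceeds a suitable absolute constant $\ell^*$, we have $\ell_{j+1}<\ell_j$ and $\ell_{j+2} \leq \log\ell_j$.
So the least $J$ with $\ell_J \leq \ell^*$ is $O(\log^*r)$, where $\log^*$ is the iterated logarithm. Therefore
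\[ D_J \leq (\log r)^{5(2C)^J} \leq \exp((\log\log r)^{4/3}). \]
Let $r_j:=r/C^{J-j}$. For an $(r_0,D_0)$-pocket $U$, the graph $G_U$ has average degree at least $r_0/2$, so $f(r_0,D_0) \geq r_0/\ell_0$ by (T1).
The claim gives $f(r_j,D_j) \geq r_j/\ell_j$ for all $j \leq J$ by induction, and we take $c:=1/\ell^*$.
\eop

From now on, $k$ is an integer, $c$ is this constant, and $\Delta:=\exp((\log\log k)^{3/2})$. Every fixed power of $\Delta$ is less than $\sqrt{\Lambda(k)}$ for large $k$.

\section{Separators}
\label{SSeparators}

\begin{lemma}
  \label{LSeparator}
  There is a constant $K=K(\eps)$ such that, under $(*)$ and for $\Delta \leq D \leq \Lambda(k)$, every $(k,D^{1200})$-pocket contains a set $U$ with $Dk \leq |U| \leq D^{1200}k$ and $|N(U)| \leq Kk$.
\end{lemma}

{\bf Proof.}
Define
\[ L:=\lceil 200/(c\delta) \rceil^2, \quad K_1:=4(4\beta)^L, \quad M:=(9\beta L^2)^L, \quad d:=4ML. \]
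Let $K_2$ be a multiple of $4\beta$ that is sufficiently large in terms of these numbers. In this proof, a cell is a $K_2$-permeable $(\delta k,2D)$-cell.

{\bf Claim 1.} If $(H_a,U_a)$ are $L$ disjoint cells, then there are no $K_1k$ disjoint connected sets each meeting every $H_a$.

Suppose that we have $4\beta s$ such sets, where $4k \leq s \leq K_2k$, and consider one index $a$. If $s$ of them meet $U_a$, we keep only these.
Otherwise we keep $2\beta s$ sets that miss $U_a$ and pick a vertex of $V(H_a)-U_a$ in each. Two halves of these vertices are joined by $s$ disjoint paths in $H_a$.
The first edges of the paths extend $s$ of the sets into $U_a$, and we keep only these.
After treating all indices we have $4k$ disjoint connected sets meeting every $U_a$. By Lemmas \ref{LJoin} and \ref{LLinear}, $h(G) \geq k$, contradiction. This proves Claim 1.

{\bf Claim 2.} If $(H_a,U_a)$, $a \in \{0,\dots,(2d+1)M\}$, are disjoint cells, then for some $a \geq 1$ there are fewer than $K_2k$ disjoint $V(H_a)$--$V(H_0)$ paths in $G$.

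Suppose, to the contrary, that we have a set ${\cal P}_a$ of $K_2k$ such paths for every $a \geq 1$.
For distinct $a,b \geq 1$, draw an arrow from $a$ to $b$ if at least $K_2k/(2M)$ paths of ${\cal P}_a$ meet $H_b$.
If $d$ arrows started at $a$, then the paths of ${\cal P}_a$ would on average meet at least $2L$ of the corresponding $d$ cells. At least an $L/d$ fraction of the paths would meet $L$ or more of them,
and so $K_2k/(d2^d) \geq K_1k$ paths would meet the same $L$ cells, contradicting Claim 1.
Hence there are $M$ indices without arrows between them, say $1,\dots,M$.

For $a \leq M$, remove from ${\cal P}_a$ the paths meeting another one of $H_1,\dots,H_M$. At least $K_2k/2$ paths remain; let $N_a$ be the set of their ends in $H_a$.
Let $G'$ be the union of $H_0$ and all remaining paths, so that $V(G') \cap V(H_a)=N_a$. Put $s:=K_2k/(4\beta)$.
A set of fewer than $s$ vertices misses $\beta s$ remaining paths of ${\cal P}_a$ and $\beta s$ of ${\cal P}_b$, and also one of $s$ disjoint paths joining their ends within $H_0$.
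So $N_a$ and $N_b$ are joined by $s$ disjoint paths in $G'$. Let us call the connected sets given by (T6)(a) in $G'$ {\em links}. Each $N_a$ meets at most $K_2k$ links.

The {\em type} of a link $X$ is the graph on $\{a:\,X \cap N_a \neq \emptyset\}$ in which $a,b$ are adjacent if $G'[X]$ has an $N_a$--$N_b$ path with no inner vertex in $N_1 \cup \dots \cup N_M$. Types are connected.
A type is {\em frequent} if at least $4\beta LK_1k$ links have it. By the choice of $K_2$, at most $s/2$ links have a type that is not frequent.
So the union $\Gamma$ of the frequent types is a connected graph on $\{1,\dots,M\}$. By Claim 1, a frequent type has fewer than $L$ vertices.

We show that $\Gamma$ has a path on $L$ vertices. If not, then a depth-first search tree of $\Gamma$ has a vertex with at least $9\beta L^2$ children.
Let $S$ be the tree path from the root to this vertex, so $|S|<L$. The subtrees below the children are components of $\Gamma-S$.
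For each of them, at least $s/2$ links have a frequent type that meets both the subtree and its complement, and hence meets $S$.
There are at most $LK_2k$ links whose type meets $S$, and each is counted fewer than $L$ times. So $9\beta L^2s/2 \leq L^2K_2k$, which is false.

We may therefore assume that $1,2,\dots,L$ is a path in $\Gamma$. Put $s':=K_1k$.
Using distinct links, choose for each $j<L$ a set ${\cal L}_j$ of $4\beta s'$ paths from $N_j$ to $N_{j+1}$ with no inner vertex in $H_1,\dots,H_L$.
Let $G''$ be the union of these paths and $H_1,\dots,H_L$, and let $|X|<s'$. At least $3\beta s'$ paths of each ${\cal L}_j$ miss $X$.
We claim that fewer than $\beta s'$ of them cannot be reached from $H_1-X$ in $G''-X$. This is clear for $j=1$.
If it held for $j$ and failed for $j+1$, then the ends of the reachable paths of ${\cal L}_j$ and those of the unreachable paths of ${\cal L}_{j+1}$ would be two port sets of $H_{j+1}$ of size at least $\beta s'$ separated by $X$, contrary to permeability.
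So $X$ does not separate $H_1$ from $H_L$, and $G''$ has $K_1k$ disjoint $V(H_1)$--$V(H_L)$ paths. Each meets all of $H_1,\dots,H_L$, contradicting Claim 1. This proves Claim 2.

Let $E:=(2D)^{1100}$, and let $U$ be a minimal subset of the given pocket with
\[ |U| \geq Dk \quad \mbox{and} \quad |U| \geq 2E(|N(U)|-3K_2k). \]
Suppose that $|U| \geq E|N(U)|$. By Lemma \ref{LCells} and Claim 2, a separation of $G$ of order less than $K_2k$ splits $U$ into parts $U',U''$ of size at least $2Dk-K_2k \geq Dk$.
By minimality and (\ref{ESplit}), $|U|-K_2k \leq |U'|+|U''|<2E(|N(U)|-4K_2k)$, contradiction.
Hence $|U|<E|N(U)|$. This implies $|N(U)|<6K_2k$ and $|U|<6K_2Ek \leq D^{1200}k$, so we may take $K:=6K_2$.
\eop

\section{Strips}
\label{SStrips}

The following notion is an approximate version of the linear decompositions in \cite{Boehme2009,Froehlich2014}; its length will not depend on $k$.
A {\em strip of length $m$} consists of disjoint vertex sets $A$ and $Z_0,U_1,Z_1,\dots,U_m,Z_m$, with all $U_j$ nonempty, such that for $0 \leq i<j \leq m$ the set
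\[ W(i,j):=U_{i+1} \cup Z_{i+1} \cup \dots \cup Z_{j-1} \cup U_j \]
has all its neighbors in $A \cup Z_i \cup Z_j$. The vertices of $A$ are the {\em hubs}, $W(0,m)$ is the {\em interior}, and $|A|+\max_j|Z_j|$ is the {\em width}.
A {\em traversing path} is a $Z_0$--$Z_m$ path that has inner vertices, all of them in the interior. It visits all of $Z_0,\dots,Z_m$, and the first visits occur in this order.
A {\em return path} is a $Z_0$--$Z_m$ path in $G-A-W(0,m)$. The {\em bypass} of the strip is the largest number of disjoint return paths.

\begin{theorem}
  \label{TStrip}
  Assume $(*)$, and let $m$ be a constant. Every $(k,\sqrt{\Lambda(k)})$-pocket contains the interior of a strip of length at least $m$ whose width and bypass add up to less than $(1-\eps/2)k$.
\end{theorem}

For the rest of this section we assume $(*)$, fix such a pocket $U_0$, and take $K$ from Lemma \ref{LSeparator}.
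An {\em $(m,s,x,w)$-strip} is a strip of length $m$ and width at most $w$ such that $|U_j| \geq s$ for all $j$, the interior is a subset of $U_0$ of size at most $k^{1.01}$,
and every nonempty subset of the interior has at least $x$ neighbors outside $A$.
Retaining a subsequence of the $Z_j$ and the sets $W(i,j)$ between them gives a shorter strip with the same $s,x,w$. We call this {\em coarsening}.

\begin{lemma}
  \label{LFirstStrip}
  For every constant $m$ there is an $(m,\Delta^3k,3\kappa/4,3Kk)$-strip.
\end{lemma}

{\bf Proof.}
Let $p$ be a large constant and $E_j:=\Delta^{10^{6(p-j)}}$. We find sets $U_0 \supseteq Y_0 \supseteq \dots \supseteq Y_p$ with $E_jk \leq |Y_j| \leq E_j^{1200}k$ such that $X_j:=N(Y_j)$ has at most $Kk$ vertices.
Lemma \ref{LSeparator} gives $Y_0$. Given $Y_{j-1}$, apply Lemma \ref{LHubs} with $Z:=X_{j-1}$ and $\sigma:=2E_j^{1200}$.
Then $Y_{j-1}-Z^+$ is a $(k,E_j^{1200})$-pocket, in which Lemma \ref{LSeparator} gives $Y_j$. Every nonempty subset of $Y_j$ has at least $\kappa$ neighbors outside $X_{j-1}$.

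Observe that $X_i \cap X_l \subseteq X_j$ for $i<j<l$. By {\sc Ramsey}'s Theorem there is a subsequence of $m+2$ indices on which the numbers $|X_i \cap X_j|$, $i<j$, differ by at most $\kappa/(4(m+1))$.
Renumber it as $-1,0,\dots,m$, and set
\[ A:=\bigcup_{j=0}^m(X_{j-1} \cap X_j), \qquad Z_j:=X_j-A, \qquad U_j:=Y_{j-1}-N[Y_j], \]
for $0 \leq j \leq m$ and $1 \leq j \leq m$, respectively. These sets are disjoint, and $W(i,j)=Y_i-N[Y_j]-A$, so they form a strip. Also $|U_j| \geq \Delta^3k$.
Each $X_{j-1} \cap X_j$ contains $X_{-1} \cap X_m$, and therefore $|A-X_{-1}| \leq \kappa/4$.
So the width is at most $3Kk$, and every nonempty subset of $Y_0$ has at least $3\kappa/4$ neighbors outside $A$.
\eop

\begin{lemma}
  \label{LUniform}
  For all constants $m \geq 2$ and $0<\gamma \leq \delta$ there are a $w \leq 3Kk$ and an $(m,\Delta^2k,\kappa/2,w)$-strip such that, with $z:=w-|A|$,
  \begin{itemize}
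    \item[(S1)] there are at least $z-\gamma k$ disjoint traversing paths,
    \item[(S2)] each $W(i,j)$ is $\delta k$-inseparable in $(G-A)_{W(i,j)}$, and
    \item[(S3)] $\nu(U_j,A) \geq |A|-2\gamma k$ for $1 \leq j \leq m$.
  \end{itemize}
\end{lemma}

{\bf Proof.}
Let $N:=\lfloor 3K/\gamma \rfloor+1$ and $\tau:=\min\{\gamma,\eps/(32N)\}$.

{\bf Claim.} For every constant $m \geq 2$ there is a constant $m^+ \geq m$ with the following property. If there is an $(m^+,s,x,w)$-strip with $s \geq \Delta^2k$, $x \geq \kappa/2$, and $w \leq 3Kk$,
then there is an $(m,s,x,w)$-strip with (S1)--(S3) or an $(m,s/2,x-\tau k,w-\gamma k)$-strip.

The lemma follows from the claim. Indeed, we start with a sufficiently long strip from Lemma \ref{LFirstStrip} and apply the claim repeatedly.
As widths are nonnegative, the second outcome cannot occur $N$ times. If the resulting strip is too long, we truncate it, which preserves (S1)--(S3).

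To prove the claim, suppose that the second outcome fails. Put
\[ m_2:=(2m+1)(\lceil 3K/\tau \rceil+2), \qquad m_1:=mm_2, \qquad m^+:=(m+1)(m_1+1). \]
For $0 \leq l \leq m$ let $i_l:=l(m_1+1)$ and $j_l:=i_l+m_1$. Suppose that each graph $G[Z_{i_l} \cup W(i_l,j_l) \cup Z_{j_l}]$ has a separation $(B_l,B'_l)$ of order less than $z-\gamma k$ with $Z_{i_l} \subseteq B_l$ and $Z_{j_l} \subseteq B'_l$.
Then $A$ and the sets
\[ Z'_l:=B_l \cap B'_l, \qquad U'_l:=(B'_{l-1}-B_{l-1}) \cup U_{i_l} \cup (B_l-B'_l) \]
form a strip as in the second outcome. So by {\sc Menger}'s Theorem one of these sections of length $m_1$ satisfies (S1), and we restrict the strip to it.
We show that $W(i,j)$ is inseparable as in (S2) and has $\nu(W(i,j),A) \geq |A|-2\gamma k$ whenever $j-i \geq m_2$. Coarsening to every $m_2$-th set $Z_j$ then gives the first outcome.

Both arguments use the following construction. Let $S \subseteq V(G)-A$ with $|S| \leq 3Kk$. There are $i<i'<j'<j$ with $j'-i'=2m$ such that
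$S':=S \cap (Z_{i'} \cup W(i',j') \cup Z_{j'})$ has at most $\tau k$ vertices. Suppose that $Y \subseteq W(i,j)-S$ and $A' \subseteq A$ satisfy $N(Y) \subseteq A' \cup S \cup Z_i \cup Z_j$,
and that $|Y \cap U_l| \geq s/2-3Kk$ for at least $m$ indices $l$ with $i'<l \leq j'$.
Then the hubs $A' \cup S'$ and the traces on $Y$ of $Z_{i'},U_{i'+1},\dots,Z_{j'}$ give, after coarsening, a strip of length $m$ in which nonempty interior sets have at least $x-\tau k$ neighbors that are not hubs.
To restore the bound $s/2$, we assume that the given strip has been coarsened beforehand by uniting its sets $U_l$ in pairs. This only doubles $m^+$, and it gives $|U_l| \geq 2s$.
In both applications below, $Y$ contains at least half of $U_l-S$ for $m$ of the indices, and so $|Y \cap U_l| \geq s-3Kk \geq s/2$ for these.

Suppose that a separation $(B_1,B_2)$ of $(G-A)_{W(i,j)}$ of order less than $\delta k$ splits $W(i,j)$ into nonempty parts $Y_1,Y_2$, and let $S:=B_1 \cap B_2$.
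Each path from (S1) has a $Z_i$--$Z_j$ subpath with inner vertices in $W(i,j)$; fix one. Let $r_e$ of these subpaths lie in $B_e-S$. Then $r_1+r_2 \geq z-(\gamma+\delta)k$, and
$|Z_l \cap (B_1-S)| \leq z-r_2$ for $i \leq l \leq j$. Hence
\[ 32\delta k=\kappa/2 \leq |N(Y_1)-A| \leq \delta k+2(z-r_2) \leq 2r_1+5\delta k. \]
So $r_1 \geq 2\gamma k$, and likewise $r_2 \geq 2\gamma k$. The construction applies with $A':=A$ and one of $Y_1,Y_2$ as $Y$.
It gives a strip of width at most $|A|+\tau k+z-2\gamma k \leq w-\gamma k$, contradiction.

Suppose that $\nu(W(i,j),A)<|A|-2\gamma k$. By {\sc K\"onig}'s Theorem, a set $C$ of that size meets all edges between $W(i,j)$ and $A$.
The construction with $S:=C-A$, $A':=C \cap A$, and $Y:=W(i,j)-S$ again gives a strip of width at most $w-\gamma k$, contradiction.
\eop

{\bf Proof of Theorem \ref{TStrip}.}
Define
\[ \eta:=\frac{1}{\lceil 100/\eps \rceil}, \quad \rho:=\frac{c\eta^3\delta}{12}, \quad g:=\left\lceil \frac{12}{\rho} \right\rceil+1, \quad L:=(2g+1)(9g^2+1), \]
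and $\gamma:=\eps/(1000L)$. We may assume $m \geq 5L+1$. Take the strip from Lemma \ref{LUniform}, let $b$ be its bypass, and suppose, to the contrary, that $w+b \geq (1-\eps/2)k$.
We construct a clique minor with one member for almost every hub, traversing path, and return path.

For $1 \leq \ell \leq L$ let $W_\ell:=W(5\ell-4,5\ell)$ and $H_\ell:=(G-A)_{W_\ell}$. By (S2), the pairs $(H_\ell,W_\ell)$ are disjoint $(\delta k,\Delta)$-cells in the interior of the strip.
By (S3), a set $A'$ of at least $|A|-2L\gamma k$ hubs can be matched into $U_{5\ell-1}$ for every $\ell$; fix such matchings.
Let ${\cal P}$ be the set of paths from (S1). As $|Z_0|,|Z_m| \leq z$, there is a set ${\cal Q}$ of at least $b-2\gamma k$ disjoint return paths both of whose ends are ends of paths in ${\cal P}$.
So $|A'|+|{\cal P}|+|{\cal Q}| \geq (1-0.51\eps)k$. If this sum exceeds $k$, we reduce it to $k$, dropping return paths first.

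Thin ${\cal P}$ with probability $\eta$. By Lemmas \ref{LSample} and \ref{LLinear} there is an outcome in which at most $2\eta k$ paths are discarded and, for every $\ell$ and every $Q \subseteq W_\ell$ with $|Q| \leq \rho k$,
there is a clique minor rooted at $Q$ in $H_\ell$ that meets the surviving paths only in $Q$. Discard also the at most $4\eta k$ return paths attached to discarded paths.
The union of the remaining paths of ${\cal P}$ and ${\cal Q}$ consists of disjoint paths and cycles. By discarding at most $2\eta k$ further return paths we achieve that each component contains at most $1/\eta$ members of ${\cal P}$.
We keep the names ${\cal P},{\cal Q}$, and still have
\begin{equation}
  \label{ECount}
  |A'|+|{\cal P}|+|{\cal Q}|>(1-\eps)k.
\end{equation}
Distribute the components among {\em batches} $1,\dots,g$, each containing at most $\rho k/6$ members of ${\cal P}$.

Choose indices $x_1<\dots<x_g<y_1<\dots<y_g$ in $\{1,\dots,L\}$, leaving $9g^2$ other indices before $x_1$ and between any two consecutive ones.
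For $P \in {\cal P}$, let $p_\ell(P)$ and $p'_\ell(P)$ be its first vertices in $Z_{5\ell-3}$ and in $Z_{5\ell-2}$, respectively. Both are in $W_\ell$.
If $P$ is in batch $i$, cut it into a {\em left}, a {\em middle}, and a {\em right part} by deleting an edge between $p_\ell(P)$ and $p'_\ell(P)$ for $\ell=x_i$ and for $\ell=y_i$.
We now have three kinds of disjoint connected sets, which we call {\em candidates}.
\begin{itemize}
\item The middle parts. One from batch $i$ contains a vertex $p'_{x_i}$, and a vertex $p_\ell$ for every $\ell$ with $x_i<\ell \leq y_i$.
\item The {\em outer paths}, each formed by a member of ${\cal Q}$ with the right part and the left part attached to it. One from batch $j$ contains a vertex $p_\ell$ for every $\ell \leq x_j$ and every $\ell>y_j$.
\item The hubs in $A'$.
\end{itemize}
Their number is the left hand side of (\ref{ECount}). They fall into $3g$ {\em classes} of size at most $\rho k/6$: the middle parts of a batch, the outer paths of a batch, and $g$ classes of hubs.

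We assign an index $\ell$ of its own to every pair of (possibly equal) classes. If neither class consists of outer paths, we take $x_g<\ell<y_1$.
Otherwise, if neither consists of middle parts, we take $\ell<x_1$. For the middle parts of batch $i$ and the outer paths of batch $j$, we take
\[ x_i<\ell<x_j \mbox{ if } i<j, \qquad \ell=x_i \mbox{ if } i=j, \qquad y_j<\ell<y_i \mbox{ if } i>j. \]
This is possible as there are at most $9g^2$ pairs. In each case, every path in the two classes contains a vertex $p_\ell$ or $p'_\ell$.

For every assigned index $\ell$ we define {\em roots} in $W_\ell$, each owned by one candidate. Every path in the two classes owns such a vertex $p_\ell$ or $p'_\ell$.
Every hub in the two classes owns its matching partner in $U_{5\ell-1}$. If such a partner lies on a candidate path (of any class), we delete it from that path.
Its neighbors on the path lie in $W_\ell$; unless they are deleted themselves, they become roots owned by that path.
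There are at most $\rho k$ roots in $W_\ell$. Take a clique minor in $H_\ell$ rooted at them as above, and add each of its members to the owner of its root.

The resulting sets are disjoint, and any two are adjacent in the cell assigned to their classes. They are also connected.
Indeed, two consecutive remaining segments of a candidate path are separated by deleted vertices from a single set $U_{5\ell-1}$. So their ends are roots in the same cell, and the clique minor in that cell joins them again.
By (\ref{ECount}) we get $h(G)>(1-\eps)k$, contradicting $(*)$.
\eop

\section{Hadwiger type consequences}
\label{SConsequences}

In both proofs we may assume $\eps \leq \frac12$, and we suppose, to the contrary, that $h(G) \leq (1-\eps)k$ with $k$ large.

\medskip

{\bf Proof of Theorem \ref{TColorings}.}
Call a map $V(G) \rightarrow \{1,\dots,k\}$ {\em proper} if adjacent vertices get distinct values. There are at most $d \cdot k!$ proper maps.
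As long as more than one is left, take a vertex on which those left do not all agree, and keep only the maps with the rarest value occurring there. This at least halves their number.
We end with a proper map $\phi$ and a set $Z$ of at most $\log_2(d \cdot k!) \leq (k+\log_2d)\log_2k$ vertices such that no other proper map agrees with $\phi$ on $Z$.

For nonempty $U \subseteq V(G)-Z$, at most one color is missing from $\phi(N(U))$. For suppose that two are missing.
If one of them occurs on $U$, we exchange the two on $U$; if not, we give one of them to a single vertex of $U$. Either way we get another proper map agreeing with $\phi$ on $Z$.

In particular, $V(G)-Z$ is a $(k-1,\sqrt{\Lambda(k-1)})$-pocket. Apply Theorem \ref{TStrip} with $k-1$, $\eps/2$, and $m:=\lceil 8/\eps \rceil$.
We get a strip of length at least $m$ and width less than $(1-\eps/4)k$ whose interior avoids $Z$. Let $F_j$ be the set of colors missing from $\phi(A \cup Z_j)$, so $|F_j| \geq \eps k/4$.
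For $i<j$, the colors in $F_i \cap F_j$ are missing from $\phi(N(W(i,j)))$, so $|F_i \cap F_j| \leq 1$. Hence
\[ k \geq |F_1 \cup \dots \cup F_m| \geq 2k-{m \choose 2}, \]
which is false for large $k$.
\eop

{\bf Proof of Theorem \ref{TConnected}.}
The set $V(G)$ is $k$-inseparable, so by (\ref{EPocket}) it contains a $(k,\sqrt{\Lambda(k)})$-pocket. Take a strip of length $m \geq 2$ from Theorem \ref{TStrip}.
By {\sc Menger}'s Theorem, all return paths are met by a set $X \subseteq V(G)-A-W(0,m)$ whose size is the bypass.
A path from $U_1$ to $U_m$ that avoids $A \cup Z_1$ leaves $U_1$ through $Z_0$ and enters $W(1,m)$ through $Z_m$, so it contains a return path.
Thus $A \cup Z_1 \cup X$ separates $U_1$ from $U_m$. It has fewer than $k$ vertices, contradiction.
\eop

\section{Open questions}
\label{SOpen}

Theorem \ref{TColorings} does not settle {\sc Hadwiger}'s Conjecture for uniquely colorable graphs. It leaves an error of $o(k)$, and it says nothing if the color classes have fewer than $\Lambda(k)$ vertices on average.
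By the examples in \cite{Bonamy2021}, an argument for small classes has to use more than the connectedness of the unions of two classes.

\begin{problem}
  Does every uniquely $k$-colorable graph $G$ with $k \leq |V(G)| \leq k\Lambda(k)$ satisfy $h(G) \geq (1-o(1))k$?
\end{problem}

The function $\Lambda$ absorbs the repeated passage from $D$ to a fixed power of $D$, which happens $O(\log^*k)$ times. The known lower bound for Theorem \ref{TConnected} is of order $\log k$.

\begin{problem}
  Does Theorem \ref{TConnected} hold with $C(\eps)\log k$ in place of $\Lambda(k)$?
\end{problem}

Finally, one may ask whether the exact bound announced in \cite{Thomas2009} holds in the same range.

\begin{problem}
  Does every $k$-connected graph $G$ on at least $k\Lambda(k)$ vertices satisfy $h(G) \geq k-1$, if $k$ is large?
\end{problem}

\end{document}
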